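\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\diag}{diag}

\title{A sharp existence theorem for the carrying simplex\\ and the smoothness of its interior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for the boundary of the global attractor of a competitive Kolmogorov map to be a carrying simplex. Retrotonicity is not assumed: under strict competition it is enough that the boundary be mapped into itself. When the per-capita growth rates are $C^1$ with negative partial derivatives, we prove that this carrying simplex is always $C^1$ in the interior of every face, and we prove the same for differential equations. We also show that, under the usual differential hypotheses, the weak carrying simplex is asymptotically complete for up to three species but need not be for four or more. Finally, the Ricker map has a carrying simplex for every positive interaction matrix exactly when no growth rate exceeds one ($d\ge2$ species).
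\end{abstract}

\section*{Introduction}

Competition among $d$ species with non-overlapping generations is commonly modelled by a Kolmogorov map $F_i(x)=x_if_i(x)$ whose per-capita growth rates $f_i$ decrease with the densities. Many such maps have a \emph{carrying simplex}, an unordered invariant hypersurface that attracts every nonzero orbit. The notion goes back to Smith \cite{Smith86} and Hirsch \cite{Hirsch88}.

The existence theorems of Hirsch \cite{Hirsch08}, Ruiz-Herrera \cite{RH}, Hou \cite{Hou21} and Mierczy\'nski and Baigent \cite{MB} rest on \emph{retrotonicity}, that is, preservation of order backwards in time, on a set containing the global attractor. Our starting point is \cite[Thm.~2.2]{MB}, which also underlies the recent work \cite{BM}. It requires $F$ to be a weakly retrotone local homeomorphism on a box larger than the one spanned by the axial fixed points, and it yields a Lipschitz hypersurface. We improve it in three ways.

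First, for maps with decreasing per-capita growth rates we replace the hypothesis on the box by a condition that is necessary as well as sufficient (Theorem~\ref{thm:main}). For the Ricker and Hassell models this gives the exact range of growth rates, in every dimension and however strong the competition.

Second, we prove that the interior of the carrying simplex is $C^1$ (Theorems~\ref{thm:smooth} and~\ref{thm:ode}). Hirsch \cite{Hirsch88} asked when the carrying simplex is smooth. It is known to be $C^1$ under conditions on persistence or on Lyapunov exponents \cite{M94,Benaim,M99,JMW}, or when it is convex \cite{Mconvex}, and it can be singular at boundary points \cite{Mpeaks,JMW}. A theorem of Tere\v{s}\v{c}\'ak covers the repulsion basin of a repeller lying in the interior; see \cite[Sect.~1]{M99}. Whether smoothness can fail in the interior was left open in \cite{MNR}, and we know of no later answer. The difficulty comes from backward orbits that approach the boundary of the orthant. In logarithmic coordinates we obtain a contraction estimate that is uniform along such orbits.

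Third, when some species do not affect others, one obtains only a \emph{weak} carrying simplex \cite{Hou20,Hou21,MB}, and \cite{MB} provides an asymptotic phase only for orbits inside the global attractor. We show that, under the differential hypotheses of \cite{MB}, this restriction can be removed if and only if $d\le3$ (Theorem~\ref{thm:weak}).

Section~\ref{sec:notation} fixes the terminology. Section~\ref{sec:existence} contains the theorems for maps. Section~\ref{sec:examples} treats the Ricker and Hassell maps and the four-species counterexample, and Section~\ref{sec:ode} deals with differential equations.

\section{Notation and definitions}\label{sec:notation}

We mostly follow \cite{MB}. Let $C_+=[0,\infty)^d$ and $C_{++}=(0,\infty)^d$. The standard basis vectors are $\ev_i$, their sum is $\ev$, and $\Pi$ is the orthogonal projection onto $\ev^\perp$. The support of $x\in C_+$ is $I(x)=\{i:x_i>0\}$. The face $(C_I)_+$ consists of the points with $I(x)\subset I$, and $(C_I)_{++}$ of those with $I(x)=I$. We write $\Delta$ for the probability simplex, $\Delta_I=\Delta\cap(C_I)_+$, and $T(x)=x/\norm{x}_1$ for the radial projection. The boundary relative to $C_+$ is denoted by $\bd$, and the spectral radius by $\rho$.

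The relations $x\le y$ and $x\ll y$ mean $x_i\le y_i$, respectively $x_i<y_i$, for all $i$; and $x<y$ means $x\le y$, $x\ne y$. For $x,y\in(C_I)_+$ we write $x\ll_Iy$ if $x_i<y_i$ for $i\in I$. For $x,y\in C_+$ we write
\[
x\prec y\quad\text{if } x_i<y_i \text{ for all } i\in I(x),
\]
or equivalently, if $x\le ty$ for some $t\in(0,1)$. The coordinatewise minimum is $x\wedge y$, and $[x,y]=\{z:x\le z\le y\}$. A \emph{lower set} is a subset of $C_+$ that contains $[0,y]$ whenever it contains $y$. A set is \emph{unordered} if it contains no pair $x<y$, and \emph{weakly unordered} if it contains no pair $x\ll_Iy$ with $I\ne\emptyset$.

Orbits of $F\colon C_+\to C_+$ carry upper indices, $x^{n+1}=F(x^n)$, with $n\ge0$ for forward, $n\le0$ for backward and $n\in\mathbb Z$ for total orbits. A set $A$ is \emph{invariant} if $F(A)=A$. The \emph{global attractor} $\Gamma$ is the compact invariant set that attracts every bounded set. It contains every compact invariant set. For this and the standard properties of $\omega$-limit sets see \cite[Ch.~2]{ST}.

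\begin{definition}[\cite{MB}]\label{def:cs}
A set $\Sigma\subset C_+$ is a \emph{carrying simplex} [\emph{weak carrying simplex}] if
\begin{itemize}
\item[(i)] $\Sigma\subset\Gamma$, and $\Sigma$ is unordered [weakly unordered];
\item[(ii)] $T$ maps $\Sigma$ homeomorphically onto $\Delta$;
\item[(iii)] $F$ maps $\Sigma$ homeomorphically onto itself;
\item[(iv)] every bounded $A\subset C_+$ with $0\notin\bar A$ is attracted by $\Sigma$;
\item[(v)] every nonzero $x\in C_+$ [every nonzero $x\in\Gamma$] has an \emph{asymptotic phase}, that is, a point $y\in\Sigma$ with $F^n(x)-F^n(y)\to0$.
\end{itemize}
\end{definition}

The conclusion of \cite[Thm.~2.2]{MB} includes four more properties:
\begin{itemize}
\item[(vi)] $\Sigma=\bd\Gamma$, and $\Gamma=[0,1]\Sigma$ is order convex;
\item[(vii)] $x\in\Gamma\setminus\Sigma$ if and only if some backward orbit of $x$ tends to $0$;
\item[(viii)] $x\in\Sigma$ if and only if some total orbit of $x$ is bounded and bounded away from $0$;
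\item[(ix)] the restriction of $\Pi$ to $\Sigma$ has a Lipschitz inverse.
\end{itemize}
Some authors build (vi) and (vii) into the definition; see, e.g., \cite{MNR}.

\section{Existence and smoothness of the carrying simplex}\label{sec:existence}

Let $F_i(x)=x_if_i(x)$. We keep the labels of \cite{MB}. Throughout this section we assume:
\begin{itemize}
\item[A1] $f$ is continuous and $f\gg0$ on $C_+$;
\item[A2] $f_i(\ev_i)=1$ for all $i$;
\item[A4] if $x<y$ then $f(x)\ge f(y)$, and $f_i(x)>f_i(y)$ whenever $x_i<y_i$.
\end{itemize}
By A1, $F$ preserves supports. A2 can be arranged by rescaling whenever every axis carries a nonzero fixed point. At times we add some of the following:
\begin{itemize}
\item[A4$'$] if $x<y$ then $f(x)\gg f(y)$;
\item[C] $f$ is $C^1$, and $\DD f(x)$ has nonpositive entries and a negative diagonal for all $x\in C_+$;
\item[C$'$] $f$ is $C^1$, and all entries of $\DD f(x)$ are negative for all $x\in C_+$;
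\item[GN] the matrix $Z(x)=\bigl(-x_i\,\partial_jf_i(x)/f_i(x)\bigr)_{ij}$ satisfies $\rho(Z(x))<1$ on $[0,\ev]$.
\end{itemize}
We do \emph{not} make assumption A3 of \cite{MB}. It says that on some box $[0,(1+\varkappa)\ev]$, $\varkappa>0$, the map $F$ is a local homeomorphism and is weakly retrotone: $F(x)<F(y)$ implies $x<y$, with $x_i<y_i$ whenever $F_i(x)<F_i(y)$.

\begin{theorem}\label{thm:main}
Assume \textup{A1, A2} and \textup{A4}. Then $\Gamma$ exists, and $\Sigma:=\bd\Gamma$ is weakly unordered and satisfies \textup{(ii), (vi)} and \textup{(ix)}. Moreover:
\begin{itemize}
\item[\textup{(a)}] $\Sigma$ is a weak carrying simplex if and only if $F$ maps it injectively into itself. Under \textup{A4$'$}, it is a carrying simplex if and only if $F(\Sigma)\subset\Sigma$.
\item[\textup{(b)}] $F$ has a weak carrying simplex \textup{(}under \textup{A4$'$}, a carrying simplex\textup{)} satisfying \textup{(vi)--(ix)} if and only if
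\begin{equation}\tag{R}\label{R}
F(x)\ne F(y)\quad\text{whenever } y\in\Sigma \text{ and } 0\le x<y.
\end{equation}
\item[\textup{(c)}] If $F$ is injective on a closed neighbourhood $D$ of $0$ in $C_+$ with $F(D)\subset D$, then $\Gamma\subset D$ and \eqref{R} holds. If $F$ is injective on $[0,\ev]$, one can take $D=[0,\ev]$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:smooth}
Assume \textup{A1, A2, C$'$} and $F(\Sigma)\subset\Sigma$.
\begin{itemize}
\item[\textup{(a)}] For every $I\ne\emptyset$, the set $\Sigma\cap(C_I)_{++}$ is a $C^1$ hypersurface in $(C_I)_{++}$.
\item[\textup{(b)}] There is $\gamma\in(0,1)$ such that every $x\ne0$ has an asymptotic phase $y$ with $I(y)=I(x)$ and $F^n_i(x)/F^n_i(y)=1+O((1-\gamma)^n)$ for $i\in I(x)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:weak}
Assume \textup{A1, A2, C} and \textup{GN}. If $d\le3$, every nonzero $x\in C_+$ has an asymptotic phase in the weak carrying simplex. For every $d\ge4$ this fails for some $C^\infty$ map satisfying these assumptions.
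\end{theorem}

\begin{remark}
The local homeomorphism part of A3 makes $F$ injective on the box \cite[Lem.~2.1]{MB}. So Theorem~\ref{thm:main} contains \cite[Thm.~2.2]{MB} under A4, and shows that retrotonicity and the margin $\varkappa$ can both be dropped there. That theorem has a second version, with a modified A4 designed for time-one maps of flows, for which retrotonicity is automatic. We do not revisit existence in that case. Nor do we characterise sets that satisfy (i)--(v) but differ from $\bd\Gamma$, such as the positive fixed point of $x\mapsto xe^{r-x}$ for $1<r<2$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:smooth}(a) does not extend to the closed simplex, by the examples cited in the Introduction. Nor can C$'$ be weakened to C: for $f_i(x)=2/(1+x_i)$ and $d\ge2$, the set $\Sigma=\bd[0,\ev]$ has a corner at $\ev$.
\end{remark}

\subsection{Order properties of the map}

The following inequalities are immediate from A4, the second being a consequence of the first:
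\begin{gather}
F_i(x)\ge F_i(y)\quad\text{if } x\le y\text{ and }x_i=y_i,\label{eq:face}\\
F(x\wedge y)\ge F(x)\wedge F(y),\label{eq:meet}\\
tF(y)\prec F(ty)\quad\text{for }0<t<1.\label{eq:sub}
\end{gather}

\begin{lemma}\label{lm:lower}
If $0\le w\le F(y)$, then $w=F(u)$ for some $u\in[0,y]$. In particular, $F$ maps lower sets onto lower sets.
\end{lemma}

\begin{proof}
Let $u$ minimise $\norm{\cdot}_1$ on the nonempty compact set $\{u\in[0,y]:F(u)\ge w\}$. If $F_i(u)>w_i$ for some $i$, then $u_i>0$, and by \eqref{eq:face} a small decrease of $u_i$ keeps $u$ in the set. Hence $F(u)=w$.
\end{proof}

The next lemma uses the monotonicity of coordinate ratios, which appears in \cite{MB} as contraction of the Harnack metric.

\begin{lemma}\label{lm:ratio}
Let $(x^n)$ and $(y^n)$ be bounded orbits with $x^n\le y^n$ for all $n$.
\begin{itemize}
\item[\textup{(a)}] If they are forward orbits, then $y^n_i-x^n_i\to0$ for $i\in I(x^0)$. Under \textup{C} these differences are summable.
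\item[\textup{(b)}] If they are backward orbits and $x^0\prec y^0$, then $x^n\to0$ as $n\to-\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $i\in I(x^0)$ and put $q_n=x_i^n/y_i^n\in(0,1]$. Then $q_{n+1}/q_n=f_i(x^n)/f_i(y^n)\ge1$. By A4 and compactness, for every $\varepsilon>0$ there is $\eta>0$ such that $q_{n+1}/q_n\ge1+\eta$ whenever $y^n_i-x^n_i\ge\varepsilon$. In (a) this can happen only finitely often. Under C we have $\log(q_{n+1}/q_n)\ge c(y^n_i-x^n_i)$ with a constant $c>0$, which gives summability.

In (b) we have $q_n\le q_0<1$. Suppose that $x^n_i\ge\varepsilon$ for infinitely many $n$. For these $n$, $y_i^n-x_i^n\ge(1/q_0-1)\varepsilon$. Hence $q_n\to0$ as $n\to-\infty$, so $x_i^n\to0$, a contradiction.
\end{proof}

\subsection{The global attractor and its boundary}

Put $G_i(s)=sf_i(s\ev_i)$. Then $F_i(x)\le G_i(x_i)$, and $G_i(s)<s$ for $s>1$. The function $m(a)=\max_i\max_{[0,a]}G_i$ is continuous and nondecreasing, $m(a)<a$ for $a>m(1)$, and $F([0,a\ev])\subset[0,m(a)\ev]$. Therefore the box
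\[
B=[0,(m(1)+1)\ev]
\]
is mapped into itself and absorbs every bounded set. Thus $\Gamma=\bigcap_nF^n(B)$ is the global attractor. By Lemma~\ref{lm:lower} it is a lower set.

Since $f_i(0)>f_i(\ev_i)=1$, we have $F(\varepsilon\ev)\ge\varepsilon\ev$ for small $\varepsilon>0$. Lemma~\ref{lm:lower} then gives $[0,\varepsilon\ev]\subset F([0,\varepsilon\ev])$, so $[0,\varepsilon\ev]\subset\Gamma$. Consequently the gauge
\[
p(x)=\inf\{t>0:x\in t\Gamma\},\qquad x\in C_+,
\]
is finite, positive for $x\ne0$, positively homogeneous, nondecreasing and lower semicontinuous, and $\Gamma=\{p\le1\}$. Note that
\begin{equation}\label{eq:strict}
x\prec y\ne0\quad\Longrightarrow\quad p(x)<p(y).
\end{equation}

\begin{lemma}\label{lm:basin}
Every $x$ with $p(x)<1$ has a backward orbit tending to $0$. For all small $\varepsilon>0$, $\Gamma$ is the closure of $\bigcup_nF^n([0,\varepsilon\ev])$.
\end{lemma}

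\begin{proof}
Write $x=ty$ with $y\in\Gamma$ and $t<1$, and take a backward orbit $(y^n)$ of $y$ in $\Gamma$. Lemma~\ref{lm:lower} yields a backward orbit of $x$ with $x^n\le y^n$, and Lemma~\ref{lm:ratio}(b) applies. The second claim follows because $\{p<1\}$ is dense in $\Gamma$.
\end{proof}

\begin{proposition}\label{prop:boundary}
The gauge $p$ is continuous. The set $\Sigma=\bd\Gamma$ equals $\{p=1\}$, is weakly unordered, and satisfies \textup{(ii), (vi)} and \textup{(ix)}. Under \textup{A4$'$} it is unordered.
\end{proposition}

\begin{proof}
As $F(C_{++})\subset C_{++}$, Lemma~\ref{lm:basin} shows that $\Gamma\cap C_{++}$ is dense in $\Gamma$. Let $x=ty$ with $y\in\Gamma$ and $t<1$. Any $z\in\Gamma\cap C_{++}$ close enough to $y$ satisfies $x\ll z$, so $p\le1$ near $x$. By homogeneity $p$ is upper semicontinuous, hence continuous. This gives $\Sigma=\{p=1\}$, (vi) and (ii), the inverse of $T$ being $u\mapsto u/p(u)$. Weak unorderedness follows from \eqref{eq:strict}.

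For $x,y\in\Sigma$ write $x-y=\Pi(x-y)+s\ev$. This vector has a nonnegative and a nonpositive coordinate, so $|s|\le\norm{\Pi(x-y)}_\infty$. This proves (ix).

Assume A4$'$ and let $0\le w<w'\in\Gamma$. Write $w'=F(y)$ with $y\in\Gamma$, choose $j$ with $w_j<w_j'$, and put $u=y-\varepsilon\ev_j$. For small $\varepsilon>0$ we have $u\in\Gamma$ and $F_j(u)>w_j$. For $i\in I(w)\setminus\{j\}$, A4$'$ gives $F_i(u)>F_i(y)\ge w_i$. Thus $w\prec F(u)\in\Gamma$, and $p(w)<1$.
\end{proof}

\subsection{Invariance and attraction}

We use a standard topological fact: \emph{a continuous self-map of a simplex that sends every face into itself is onto}. Indeed, the linear homotopy to the identity preserves the boundary, so the degree is one.

\begin{proposition}\label{prop:attract}
If $F(\Sigma)\subset\Sigma$, then $F(\Sigma)=\Sigma$, and \textup{(iv)} and \textup{(viii)} hold.
\end{proposition}

\begin{proof}
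Surjectivity follows from (ii) and the fact just recalled. Applying \eqref{eq:sub} with $t=p(x)$ and $y=x/t\in\Sigma$, we get
\begin{equation}\label{eq:lyap}
p(F(x))>p(x)\quad\text{if }0<p(x)<1.
\end{equation}
Let $\Omega\not\ni0$ be a nonempty compact invariant set, so that $\Omega\subset\Gamma$. Let $p$ attain its minimum on $\Omega$ at $w=F(x)$, $x\in\Omega$. By \eqref{eq:lyap}, $p(x)=1$. Hence $p(w)=1$ and $\Omega\subset\Sigma$. Taking for $\Omega$ the closure of a total orbit, and using $F(\Sigma)=\Sigma$ for the converse, we obtain (viii).

Let $A$ be bounded with $0\notin\bar A$. Its iterates stay in a box, on whose intersection with $\{p\ge1\}$ we have $p\circ F\ge c$ for some $c>0$. By \eqref{eq:lyap}, $p\ge\min\{c,\inf_Ap\}>0$ on every $F^n(A)$. So $0\notin\omega(A)$, whence $\omega(A)\subset\Sigma$. This proves (iv).
\end{proof}

The next lemma takes the place of retrotonicity.

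\begin{lemma}\label{lm:compare}
Let $y\in\Sigma$, $x\in C_+$ and $F(y)\le F(x)$. Then $y\le x$ in each of the following cases:
\begin{itemize}
\item[\textup{(a)}] \eqref{R} holds;
\item[\textup{(b)}] \textup{A4$'$} holds, $F(\Sigma)\subset\Sigma$ and $p(x)\ge1$.
\end{itemize}
In particular, in either case $F$ is injective on $\Sigma$.
\end{lemma}

\begin{proof}
Put $z=x\wedge y$. By \eqref{eq:meet}, $F(z)\ge F(y)$. In case (a), Lemma~\ref{lm:lower} gives $u\le z$ with $F(u)=F(y)$. By \eqref{R}, $u=y$, so $y\le x$.

In case (b), suppose that $z<y$. As $\Sigma$ is unordered, $p(z)<1$, so also $z<x$. For $i\in I(y)$ the coordinate $z_i$ is positive and equals $x_i$ or $y_i$. Hence A4$'$ gives $F_i(z)>\min\{F_i(x),F_i(y)\}=F_i(y)$. Thus $F(y)\prec F(z)\in\Gamma$, which contradicts $F(y)\in\Sigma$.
\end{proof}

\begin{lemma}\label{lm:R}
Condition \eqref{R} is equivalent to the conjunction of \textup{(iii)} and \textup{(vii)}.
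\end{lemma}

\begin{proof}
Assume \eqref{R}, and let $y\in\Sigma$. If $t=p(F(y))<1$, then $F(y)=tF(z)\le F(tz)$ for some $z\in\Gamma$. Lemma~\ref{lm:compare} gives $y\le tz$, which is impossible. So $F(\Sigma)\subset\Sigma$, and (iii) follows from Proposition~\ref{prop:attract}, Lemma~\ref{lm:compare} and compactness. If $F(x)\in\Sigma$, then $F(x)=F(y)$ with $y\in\Sigma$, so $x\ge y$ and $p(x)\ge1$. Therefore $\{p<1\}$ is mapped into itself. Together with Lemma~\ref{lm:basin} this gives (vii).

Conversely, assume (iii) and (vii), and let $F(x)=F(y)$ with $x<y\in\Sigma$. By (iii), $x\in\Gamma\setminus\Sigma$. So $x$, and with it $F(y)\in\Sigma$, has a backward orbit tending to $0$. This contradicts (vii).
\end{proof}

\subsection{Asymptotic completeness}

As in \cite{Hirsch88,RH,MB}, the asymptotic phase is found in an intersection of nested compact sets. Below $\Sigma$ the map need not preserve order backwards, and we use a degree argument instead.

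\begin{lemma}\label{lm:pull}
Assume $F(\Sigma)\subset\Sigma$. Let $0<p(x)<1$ and $I=I(x)$, and let $w\in\Sigma\cap(C_I)_+$ satisfy $F(x)\ll_Iw$. Then $w=F(z)$ for some $z\in\Sigma\cap(C_I)_+$ with $x\ll_Iz$.
\end{lemma}

\begin{proof}
For $\varepsilon>0$ and $v\in\Delta_I$, the function $s\mapsto p(x+sv)+\varepsilon s$ is strictly increasing. It equals $1$ at a unique $s_\varepsilon(v)>0$, which depends continuously on $v$. The points $z_\varepsilon(v)=x+s_\varepsilon(v)v$ lie in $\Gamma$. So $s_\varepsilon$ is bounded independently of $\varepsilon$, and $p(z_\varepsilon(v))\to1$ uniformly as $\varepsilon\to0$. By compactness and $F(\Sigma)\subset\Sigma$, also $p(F(z_\varepsilon(v)))\to1$ uniformly.

Since $p(F(x))<1$, for small $\varepsilon$ we never have $F(z_\varepsilon(v))\le F(x)$. Hence
\[
v\mapsto T\bigl((F(z_\varepsilon(v))-F(x))^+\bigr),
\]
where $^+$ is the coordinatewise positive part, is a continuous self-map of $\Delta_I$. By \eqref{eq:face} it sends every face into itself, so it takes the value $T(w-F(x))$ at some $v_\varepsilon$. All $I$-coordinates of this value are positive. Therefore $F(z_\varepsilon(v_\varepsilon))$ lies on the ray from $F(x)$ through $w$.

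Letting $\varepsilon\to0$ along a subsequence, we obtain $z\in\Sigma\cap(C_I)_+$ with $z\ge x$ and $F(z)$ on that ray. By weak unorderedness the ray meets $\Sigma$ only at $w$, so $F(z)=w$. Finally, \eqref{eq:face} excludes $z_i=x_i$ for $i\in I$.
\end{proof}

\begin{proposition}\label{prop:phase}
Assume $F(\Sigma)\subset\Sigma$. Every nonzero $x\in\Gamma$ has an asymptotic phase. Under \textup{A4$'$} so does every nonzero $x\in C_+$.
\end{proposition}

\begin{proof}
Since $F(\Sigma)=\Sigma$, we may replace $x$ by an iterate. So we may assume that $p(x^n)<1$ for all $n$, or that $p(x^n)>1$ for all $n$. Put $w^{(n)}=x^n/p(x^n)\in\Sigma$.

In the first case, pull $w^{(n)}$ back $n$ times by Lemma~\ref{lm:pull}. This shows that the nested compact sets
\[
\{y\in\Sigma\cap(C_{I(x)})_+:F^k(y)\ge x^k\text{ for }0\le k\le n\}
\]
are nonempty. By Lemma~\ref{lm:ratio}(a), any point of their intersection is an asymptotic phase.

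In the second case, pull $w^{(n)}$ back within $\Sigma$ and apply Lemma~\ref{lm:compare}. In the same way we obtain $y\in\Sigma$ with
\begin{equation}\label{eq:below}
y^n\le x^n\quad\text{for all }n\ge0.
\end{equation}
By (iv), every limit point $(u,v)$ of $(y^n,x^n)$ has $u,v\in\Sigma$, and $u\le v$. Under A4$'$ this forces $u=v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is Proposition~\ref{prop:boundary}. In (a), necessity follows from (iii), and sufficiency from Propositions~\ref{prop:boundary}, \ref{prop:attract} and~\ref{prop:phase} and Lemma~\ref{lm:compare}(b). Part (b) follows from (a), Proposition~\ref{prop:attract} and Lemma~\ref{lm:R}, since (vi) identifies the simplex with $\bd\Gamma$. In (c), Lemma~\ref{lm:basin} gives $\Gamma\subset D$, and \eqref{R} follows because $\Gamma$ is a lower set. If $F$ is injective on $[0,\ev]$, then each $G_i$ increases on $[0,1]$, so $F_i(x)\le G_i(x_i)\le1$ on $[0,\ev]$.
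\end{proof}

\subsection{The $C^1$ property and exponential attraction}

Let $S\subset\RR^d$ meet every line parallel to $\ev$ and contain no two points related by $\ll$. The \emph{paratingent cone} $\cP(\xi)$ at $\xi\in S$ consists of all limits of sequences $(\xi_k'-\xi_k'')/t_k$, where $\xi'_k,\xi_k''\in S$ tend to $\xi$ and $t_k\to0^+$. Clearly
\begin{equation}\label{eq:signs}
\min_iv_i\le0\le\max_iv_i\qquad\text{for }v\in\cP(\xi).
\end{equation}
We need a form of the classical paratingent criterion for smoothness.

\begin{lemma}\label{lm:para}
Suppose that there are no $\xi\in S$ and $v,w\in\cP(\xi)$ with $v-w=\ev$. Then $S$ is a $C^1$ hypersurface.
\end{lemma}

\begin{proof}
As in the proof of (ix), $S=\{\eta+h(\eta)\ev:\eta\in\ev^\perp\}$ with $h$ Lipschitz. Fix $\eta,a\in\ev^\perp$. The quotients $(h(\eta'+ta)-h(\eta'))/t$ are bounded. Each of their limit points $c$ as $(\eta',t)\to(\eta,0^+)$ gives a vector $a+c\ev$ in the cone $\cP(\eta+h(\eta)\ev)$. By hypothesis there is only one such $c$, so the quotients converge, say to $h_a(\eta)$. The choices $\eta'=\eta$ and $\eta'=\eta-ta$ show that $h_a$ is the derivative of $h$ in the direction $a$. Letting first $t\to0^+$ and then $\eta'\to\eta$ shows that $h_a$ is continuous.
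\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
The restriction of $F$ to a face satisfies the same hypotheses, with attractor $\Gamma\cap(C_I)_+$. So it suffices to work in $C_{++}$. We use the coordinates $\xi=\log x$, taken componentwise. Put $S=\log(\Sigma\cap C_{++})$ and $L(\xi)=\log F(e^\xi)$. By Theorem~\ref{thm:main}, $S$ is a set of the kind just considered, and $L$ maps it homeomorphically onto itself. We have
\[
\DD L(\xi)=\Id-W(x),\qquad W_{ij}(x)=-x_j\,\frac{\partial_jf_i(x)}{f_i(x)} .
\]
By C$'$ there are $a>0$ and $\mu\ge1$ with $ax_j\le W_{ij}(x)\le\mu ax_j$ on $B$. The essential point is that the rows of $W$ stay comparable up to the boundary of the orthant. Introduce the closed convex cone
\[
K=\{u\in C_+:\max_iu_i\le\mu\min_iu_i\},
\]
and choose $\gamma\in(0,1)$ such that $a\norm{x}_1\ge\gamma\mu$ whenever $p(x)\ge\frac12$. For $x\in B$ with $p(x)\ge\frac12$ we then have
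\begin{gather}
W(x)u\in K\quad\text{and}\quad W(x)u\ge a(x\cdot u)\ev\qquad(u\in C_+),\label{eq:W1}\\
a(x\cdot u)\ge\gamma\norm{u}_\infty\qquad(u\in K).\label{eq:W2}
\end{gather}

\emph{Step 1: $\rho(W(x))\le1$ for $\xi=\log x\in S$.} Let $u\gg0$ be a Perron vector of $W(x)$, with eigenvalue $\rho$. If $\rho>1$, then for small $\varepsilon>0$
\[
L(\xi-\varepsilon u)=L(\xi)+\varepsilon(\rho-1)u+o(\varepsilon)\gg L(\xi).
\]
The left side is the logarithm of a point of $\Gamma$, while $L(\xi)\in S$. This contradicts \eqref{eq:strict}. By the Perron--Frobenius theorem, it follows that $\ker\DD L(\xi)$ is trivial or is spanned by a vector $\gg0$.

\emph{Step 2: $\cP(L(\xi))\subset\DD L(\xi)\cP(\xi)$.} As $L$ is a homeomorphism of $S$, any $v\in\cP(L(\xi))$ is a limit of $(L(\xi'_k)-L(\xi''_k))/t_k$ with $\xi_k',\xi''_k\to\xi$ in $S$. Put $w_k=(\xi_k'-\xi_k'')/t_k$. Since $L$ is $C^1$, $(\DD L(\xi)+o(1))w_k\to v$. If $(w_k)$ were unbounded, a subsequence of $w_k/\norm{w_k}$ would converge to a nonzero vector in $\ker\DD L(\xi)$ obeying the inequalities in \eqref{eq:signs}. This is excluded by Step~1. So $(w_k)$ has a limit point $w\in\cP(\xi)$, and $v=\DD L(\xi)w$.

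\emph{Step 3: proof of} (a). Suppose that $v^0,w^0\in\cP(\xi^0)$ and $v^0-w^0=\ev$. Let $\xi^{-n}=\log x^{-n}$ be the backward orbit of $\xi^0$ in $S$, and put $W_n=W(x^{-n-1})$. Step~2 gives $v^n,w^n\in\cP(\xi^{-n})$ such that $(v^n)$, $(w^n)$ and $u^n:=v^n-w^n$ all solve
\begin{equation}\label{eq:rec}
z^{n+1}=z^n+W_nz^{n+1}.
\end{equation}
We claim that $u^n\gg0$, $u^n\in K$ and $\rho(W_n)<1$ for all $n$. The first two statements hold for $n=0$; assume them for $n$. If $\rho(W_n)=1$, a positive left Perron vector annihilates $u^n=(\Id-W_n)u^{n+1}$, which is impossible. So $\rho(W_n)<1$, and $(\Id-W_n)^{-1}=\sum_kW_n^k\ge\Id$ entrywise. Hence $u^{n+1}\gg0$, and $u^{n+1}\in K$ by \eqref{eq:rec} and \eqref{eq:W1}. This proves the claim.

Let $\alpha_n$ and $\beta_n$ be the least and the greatest of the ratios $v^n_i/u^n_i$, and write $x=x^{-n-1}$. The vectors
\[
z=v^{n+1}-\alpha_nu^{n+1},\qquad z'=\beta_nu^{n+1}-v^{n+1}
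\]
are images of nonnegative vectors under $(\Id-W_n)^{-1}$. Therefore $z\ge0$ and $z\ge W_nz\ge a(x\cdot z)\ev$, and likewise for $z'$. It follows that
\[
\alpha_{n+1}-\alpha_n\ge\frac{a(x\cdot z)}{\norm{u^{n+1}}_\infty},\qquad
\beta_n-\beta_{n+1}\ge\frac{a(x\cdot z')}{\norm{u^{n+1}}_\infty}.
\]
Add these inequalities, and use $z+z'=(\beta_n-\alpha_n)u^{n+1}$ and \eqref{eq:W2}. The result is
\begin{equation}\label{eq:doeblin}
\beta_{n+1}-\alpha_{n+1}\le(1-\gamma)(\beta_n-\alpha_n).
\end{equation}
By \eqref{eq:signs}, $\alpha_n\le0\le\beta_n$. Hence $v^n_i/u^n_i\to0$ for every $i$. The same argument gives $w^n_i/u^n_i\to0$. But these two ratios differ by $1$. This contradiction and Lemma~\ref{lm:para} prove (a).

\emph{Step 4: proof of} (b). The claim is trivial if the orbit meets $\Sigma$. Otherwise, passing to an iterate, we may assume that the orbit stays in $B\cap\{p\ge\frac12\}$ and on one side of $\Sigma$. Fix $n$. The proof of Proposition~\ref{prop:phase} gives $y\in\Sigma\cap C_{++}$ with $y^n=x^n/p(x^n)$ such that, for one choice of sign,
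\[
\delta^k:=\pm(\log y^k-\log x^k)\ge0\qquad(0\le k\le n).
\]
We have $\delta^k=\delta^{k+1}+\overline W_k\delta^k$, where $\overline W_k$ is an average of matrices $W$ at points of the order interval between $x^k$ and $y^k$. The vector $\delta^n$ is a multiple of $\ev$. So \eqref{eq:W1} and downward induction give $\delta^k\in K$ for all $k\le n$. Then \eqref{eq:W1} and \eqref{eq:W2} give $\delta^{k+1}\le(1-\gamma)\delta^k$. Since $p$ is monotone and homogeneous, $\min_i\delta^0_i\le|\log p(x)|$. Hence
\[
\norm{\log y^k-\log x^k}_\infty\le\mu\,|\log p(x)|\,(1-\gamma)^k\qquad(0\le k\le n).
\]
A limit point of these $y$ as $n\to\infty$ satisfies the estimate for all $k$.
\end{proof}

Inequality \eqref{eq:doeblin} is an instance of the Markov--Doeblin estimate for inhomogeneous products of stochastic matrices; see \cite{Seneta}.

\subsection{The weak carrying simplex for at most three species}

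We prove the first part of Theorem~\ref{thm:weak}; the second is proved in Subsection~\ref{sub:counter}. Under C and GN, all principal minors of $\DD F=\diag[f](\Id-Z)$ are positive on $[0,\ev]$. A $C^1$ map with this property on a closed rectangle is injective there \cite[Thm.~4]{GN}. So \eqref{R} holds and $\Gamma\subset[0,\ev]$.

Let $d\le3$. Restricting to a face, we may assume $x\gg0$. By Proposition~\ref{prop:phase} we may also assume $p(x^n)>1$ for all $n$. Using Lemma~\ref{lm:compare}(a) we obtain $y\in\Sigma$ satisfying \eqref{eq:below}. If $y\gg0$, Lemma~\ref{lm:ratio}(a) finishes the proof. In the remaining cases we show that $(x^n)$ converges. Its limit is then a fixed point in $\Sigma$, and is an asymptotic phase.

\emph{Step 1: if all coordinates of $x^n$ other than the $j$-th converge, so does the $j$-th.} Write $\omega(x)=x^*+\Omega\ev_j$ with $x^*_j=0$ and $\Omega\subset[0,1]$. The map $s\mapsto F_j(x^*+s\ev_j)$ is increasing on $[0,1]$ and takes $\Omega$ onto itself, so it fixes $\min\Omega$ and $\max\Omega$. By A4 it has at most one positive fixed point. If it has one, then $f_j(x^*)>1$. In that case, for large $n$, the coordinate $x_j^n$ increases whenever it is small. As $f_j$ is bounded away from $0$ along the orbit, $\min\Omega>0$. In either case $\Omega$ is a single point.

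This settles $d\le2$. It also settles $d=3$ when $I(y)$ has two elements. Indeed, $F$ is then a homeomorphism of the arc $\Sigma\cap(C_{I(y)})_+$ fixing its ends, so $(y^n)$ converges, and Lemma~\ref{lm:ratio}(a) applies. We are left with $d=3$ and, say, $y=\ev_1$. By Lemma~\ref{lm:ratio}(a), the numbers $\varepsilon_n=x_1^n-1\ge0$ are summable.

\emph{Step 2: reduction to an arc of fixed points.} For $z=(z_2,z_3)$ and $j=2,3$ put $H_j(z)=F_j(1,z)$ and $h_j(z)=\log f_j(1,z)$. The sequence $z^n=(x_2^n,x_3^n)$ satisfies $z^{n+1}=H(z^n)+O(\varepsilon_n)$, and its limit set $\Omega$ is compact and $H$-invariant. If $h_j(0)\le0$ for some $j$, then $H_j(z)<z_j$ whenever $z_j>0$. So $z_j=0$ on $\Omega$, and Step~1 applies.

Otherwise $h_j(0)>0$ for both $j$, and $0\notin\Omega$ as in Step~1. Since $f_j(\ev_1+\ev_j)\le1$, the map $H$ has nonzero axial fixed points in $[0,1]^2$. It is injective on this square, again by \cite{GN}. By Theorem~\ref{thm:main} it has a weak carrying simplex, which is an arc and contains $\Omega$ by (viii). In the parameter $\theta=z_2/\norm{z}_1$, the map $H$ acts on the arc as an increasing homeomorphism $\psi$ of $[0,1]$, and $\theta_{n+1}=\psi(\theta_n)+o(1)$.

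Suppose that $(z^n)$ does not converge, and let $\liminf\theta_n<\theta<\limsup\theta_n$. If $\psi(\theta)>\theta$, then for large $n$ the inequality $\theta_n\ge\theta$ implies $\theta_{n+1}\ge\theta$, which is impossible. The case $\psi(\theta)<\theta$ is symmetric. So all these $\theta$ are fixed, $\theta_{n+1}-\theta_n\to0$, and $\Omega$ is a nondegenerate arc of fixed points of $H$.

\emph{Step 3: such an arc is impossible.} Let $z^*\gg0$ be an inner point of $\Omega$. As $\partial_2h_2<0$, the pair $(h_2,z_3)$ is a $C^1$ coordinate system near $z^*$. The curve $\{h_2=0\}$ contains $\Omega$ near $z^*$, and so coincides with it there. Since $H(z)-z$ vanishes on this curve, there is a vector $b$ with
\[
H(z)-z=h_2(z)\,(b+o(1))\qquad(z\to z^*).
\]
Thus $\Id-\DD H(z^*)=-b\,\nabla h_2(z^*)^{\mathsf T}$. This matrix is a principal submatrix of $Z(1,z^*)$, has rank one and has a positive diagonal. So its trace $\lambda$ is its spectral radius, and $0<\lambda<1$. It follows that $h_2(H(z))=(1-\lambda+o(1))h_2(z)$. Hence there are a ball $U$ about $z^*$ and constants $\vartheta<1$ and $c$ such that, for $z^n\in U$,
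\[
|h_2(z^{n+1})|\le\vartheta|h_2(z^n)|+c\varepsilon_n,\qquad
\norm{z^{n+1}-z^n}\le c|h_2(z^n)|+c\varepsilon_n .
\]
On summing, the distance travelled from a time $k$ up to the first exit from $U$ is at most a constant times $|h_2(z^k)|+\sum_{n\ge k}\varepsilon_n$. This tends to $0$ along a subsequence with $z^k\to z^*$. So the sequence eventually stays in $U$ and converges to $z^*$, a contradiction. \qed

\section{Examples}\label{sec:examples}

\subsection{Arbitrary $d$: Ricker and Hassell maps}

Condition \eqref{R} can often be checked without knowing $\Gamma$, because $\Gamma\subset F(C_+)$. Let $A=(a_{ij})$ be a nonnegative matrix with positive diagonal, and let
\begin{equation}\label{eq:model}
F_i(x)=x_i\,\phi_i((Ax)_i),
\end{equation}
where $\phi_i\colon[0,\infty)\to(0,\infty)$ is $C^1$, $\phi_i'<0$ and $\phi_i(0)>1$.

\begin{proposition}\label{prop:model}
Suppose that for some $\theta\in(0,1]$ and all $i$ and $t>0$,
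\[
t\phi_i(t)\le1\qquad\text{and}\qquad -t\phi_i'(t)/\phi_i(t)\le t^\theta .
\]
Then \eqref{eq:model} has a weak carrying simplex satisfying \textup{(vi)--(ix)}. If $A\gg0$, it is a carrying simplex and has the properties in Theorem~\ref{thm:smooth}.
\end{proposition}

\begin{proof}
A1 and C hold, A2 holds after rescaling, and C$'$ holds if $A\gg0$. We verify \eqref{R}. Let $y=F(x)\in\Sigma$ and $P=A\diag[y]$. The first hypothesis gives $\diag[y]Ax\le x$. The rows of $\diag[y]A$ outside $I(x)$ vanish, so $\rho(P)=\rho(\diag[y]A)\le1$.

Suppose that $u<y$ and $F(u)=F(y)$. Then $I(u)=I(y)$. Put $\delta_j=\log(y_j/u_j)$ for $j\in I(y)$, and $\delta_j=0$ otherwise. Fix $i$ with $\delta_i>0$, and let $s=(Au)_i$ and $t=(Ay)_i$, so that $0<s<t$. Then
\[
\delta_i=\log\frac{\phi_i(s)}{\phi_i(t)}\le\int_s^t\tau^{\theta-1}\,d\tau<t^\theta\log\frac ts .
\]
The weights $\pi_j=P_{ij}/t$ sum to $1$, and $s/t=\sum_j\pi_je^{-\delta_j}$. Jensen's inequality, used twice, gives
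\[
\log\frac ts\le\sum_j\pi_j\delta_j\le\Bigl(\sum_j\pi_j\delta_j^{1/\theta}\Bigr)^\theta .
\]
So the nonzero nonnegative vector $w=(\delta_j^{1/\theta})_j$ satisfies $(Pw)_i>w_i$ on its support. This forces $\rho(P)>1$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:ricker}
Let $A$ be nonnegative with positive diagonal \textup{[}resp.\ $A\gg0$\textup{]}.
\begin{itemize}
\item[\textup{(a)}] For the Ricker map $F_i(x)=x_i\exp(r_i-(Ax)_i)$, $r_i>0$, the set $\bd\Gamma$ is a weak carrying simplex \textup{[}carrying simplex\textup{]} if and only if $\max_ir_i\le1$.
\item[\textup{(b)}] For the Hassell map $F_i(x)=\lambda_ix_i(1+(Ax)_i)^{-b}$, $\lambda_i>1$, $b>1$, the same holds if and only if $\max_i\lambda_i\le(b/(b-1))^b$.
\item[\textup{(c)}] If $d\ge2$ and $\max_ir_i>1$, there is $A\gg0$ for which the Ricker map has no carrying simplex at all.
\end{itemize}
\end{corollary}

\begin{proof}
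In (a) take $\phi_i(t)=e^{r_i-t}$ and $\theta=1$. In (b) rescale $A$ so that $\phi_i(t)=\lambda_i(1+t/(b-1))^{-b}$. The weighted arithmetic--geometric mean inequality then gives
\[
-\frac{t\phi_i'(t)}{\phi_i(t)}=\frac{bt}{b-1+t}\le t^{1-1/b}.
\]
In both cases $t\phi_i(t)$ has its strict maximum at $t=1$, and the stated condition says that $\phi_i(1)\le1$ for all $i$. So sufficiency follows from Proposition~\ref{prop:model}.

Suppose that $\phi_i(1)>1$, and let $k>1$ solve $\phi_i(k)=1$. The lower set $\Gamma$ contains the fixed point $k\ev_i/a_{ii}$. Hence it contains $\ev_i/a_{ii}$ and its image $\phi_i(1)\ev_i/a_{ii}$. As $\phi_i(1)>k\phi_i(k)=k$, the fixed point is not in $\bd\Gamma$, and (iv) fails.

For (c), let $r_1>1$, put $q_i=r_i/a_{ii}$, and choose $A\gg0$ with $a_{12}q_2<r_1-1-\log r_1$. A carrying simplex contains the fixed points $q_i\ev_i$ and, being unordered, lies in $[0,q]$. Its edge from $q_1\ev_1$ to $q_2\ev_2$ contains a point $x$ with $a_{11}x_1=1$. Then $a_{11}F_1(x)\ge\exp(r_1-1-a_{12}q_2)>r_1$. So $F(x)\notin[0,q]$, contrary to invariance.
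\end{proof}

The earlier criteria \cite{Hirsch08,RH,GJNY,Hou21,MB} bound $\rho(Z)$ on the whole box $[0,q]$, and therefore restrict $A$. For $d=2$, the condition in \cite{MB} amounts to $r_1,r_2<1$ and
\[
\frac{a_{12}a_{21}}{a_{11}a_{22}}<\frac{(1-r_1)(1-r_2)}{r_1r_2}.
\]
Corollary~\ref{cor:ricker} cannot be obtained from A3. If $A\gg0$ and $\rho(Z(q))>1$, as happens under strong interspecific competition, then $F(q-\varepsilon u)\gg F(q)$ for a Perron vector $u$ of $Z(q)$ and small $\varepsilon>0$. So $F$ is not weakly retrotone on the box. For $d=2$, the range $r_i\le1$ already occurs in Smith's study of convergence of orbits \cite{Smith98}.

\subsection{$d=4$: an orbit without an asymptotic phase}\label{sub:counter}

We embed a decaying perturbation of a planar heteroclinic cycle in a competitive system. The embedding follows the idea of Smale \cite{Smale}, and the planar system is in the spirit of Thieme's examples \cite{Thieme}. Consider
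\begin{equation}\label{eq:planar}
u'=k_1:=-v(1-u^2)+su,\qquad v'=k_2:=u(1-v^2)+sv,\qquad s'=-s,
\end{equation}
with time variable $\tau$, and let $Q=(-1,1)^2$.

\begin{lemma}\label{lm:planar}
System \eqref{eq:planar} has a solution with $s(0)=\frac15$ and $(u,v)\in Q$ for all $\tau\ge0$ to which no solution with $s\le0$ is asymptotic.
\end{lemma}

\begin{proof}
Put $E=(1-u^2)(1-v^2)$ and $M=u^2(1-v^2)+v^2(1-u^2)$. Then $0\le M\le1$ on $\bar Q$, and
\[
E'=-2sM,\qquad uv'-vu'=M.
\]
Fix $s=e^{-\tau}/5$. A solution that touches $\partial Q$ leaves $\bar Q$ at once, because $(u^2)'=2s>0$ when $|u|=1$, and likewise for $v$. So the initial points in $Q$ whose solutions leave $Q$ form a nonempty open set.

Since $(E-2s)'\ge0$ in $Q$, a solution stays in $Q$ with $\lim E>0$ if and only if $E>2s$ at some time up to which it has stayed in $Q$. The corresponding initial points form a second open set, which contains the origin and is disjoint from the first. As $Q$ is connected, some solution stays in $Q$ and has $E\to0$.

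The polar angle of this solution is nondecreasing. If it were bounded, $(u,v)$ would converge to a point of $\partial Q$ that is an equilibrium for $s=0$, that is, to a corner. The system is invariant under rotation by a right angle, so we may take the corner to be $(1,1)$. Then $\eta=1-v>0$ eventually satisfies
\[
\eta'=-u(1+v)\eta-sv\le-\eta-s/2 .
\]
This gives $(e^\tau\eta)'\le-\frac1{10}$, which is impossible. So the angle tends to infinity, and $(0,1)$ and $(1,0)$ are limit points of $(u,v)$.

Suppose that a solution with $s\le0$ is asymptotic to this one. It also has the limit points $(0,1)$ and $(1,0)$. Along it $(1-u^2)'\ge2uv(1-u^2)$, so $|u|<1$ persists once it holds. The same is true of $|v|<1$. Hence the solution eventually stays in $Q$, where $E$ is positive and nondecreasing. This contradicts $E\to0$.
\end{proof}

On $C_{++}\subset\RR^4$ use the coordinates
\[
u=\log\frac{x_1}{x_3},\qquad v=\log\frac{x_2}{x_3},\qquad X=x_1+x_2+x_3,\qquad s=1-\frac1{x_4}.
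\]
Let $\chi$ be a $C^\infty$ function with compact support in $C_{++}$ that equals $1$ on
\[
U=\{|u|\le2,\ |v|\le2,\ \tfrac18\le X\le1,\ \tfrac12\le x_4\le2\}.
\]
Put $k_3=0$ and consider $\dot x_i=x_ig_i(x)$ on $C_+$, where
\begin{equation}\label{eq:four}
g_i=2-2X-x_4+\varepsilon\chi k_i\quad(i=1,2,3),\qquad g_4=\varepsilon(1-x_4).
\end{equation}
Then $g$ is $C^\infty$ and $g_i(\ev_i)=0$. Fix $\varepsilon>0$ so small that $|\varepsilon\chi k_i|<\frac14$ and $\partial_jg_i\le-\frac12$ for $i\le3$ and all $j$. The boxes $[0,a\ev]$, $a\ge1$, are forward invariant under the flow $\Phi$. So is the set $\{\frac14\le X\le\frac34,\ 1\le x_4\le\frac54\}$. In $U$, the variables $(u,v,s)$ obey \eqref{eq:planar} with $\tau=\varepsilon t$.

The solution of Lemma~\ref{lm:planar}, together with $X(0)=\frac12$, therefore defines a solution $x(t)$ that stays in a compact subset of the interior of $U$. Any solution asymptotic to $x(t)$ eventually stays in $U$, and if it starts in $[0,\ev]$ it has $s\le0$. By Lemma~\ref{lm:planar}, \emph{no solution starting in $[0,\ev]$ is asymptotic to $x(t)$}.

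To obtain a map, put $\tilde f_i(x)=\exp\int_0^\delta g_i(\Phi(t;x))\,dt$. As $\delta\to0$, $\delta^{-1}\DD\log\tilde f\to\DD g$ uniformly on $[0,3\ev]$. Moreover, $\tilde f_4$ depends on $x_4$ alone. So for small $\delta>0$, $\tilde f$ satisfies A1, A2 and GN, and satisfies C on $[0,3\ev]$. Choose a $C^\infty$ function $\psi\colon[0,\infty)\to[0,3)$ with $\psi'>0$ that is the identity on $[0,2]$, and set
\[
f(x)=\tilde f(\psi(x_1),\dots,\psi(x_4)).
\]
Then A1, A2, C and GN hold, $F=\Phi(\delta;\cdot)$ on $[0,2\ev]$, and $\Sigma\subset[0,\ev]$. An asymptotic phase of $x(0)$ under $F$ would, by uniform continuity of $\Phi$ on $[0,\delta]\times[0,2\ev]$, give a solution asymptotic to $x(t)$. So $x(0)$ has none.

For $d>4$, append uncoupled species with $f_i(x)=2/(1+x_i)$. This completes the proof of Theorem~\ref{thm:weak}. \qed

\section{An application to competitive systems of ODEs}\label{sec:ode}

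Consider
\begin{equation}\label{eq:ode}
\dot x_i=x_ig_i(x),\qquad g\in C^1(C_+,\RR^d),
\end{equation}
with flow $\Phi$. If $g_i(\ev_i)=0$ for all $i$, and $\DD g$ has nonpositive entries and a negative diagonal, there is a weak carrying simplex contained in $[0,\ev]$ \cite{MB}. System \eqref{eq:four} shows that some solutions may have no asymptotic phase in it.

For smoothness, the argument of Theorem~\ref{thm:smooth} carries over, and self-limitation is needed only at equilibria. The following theorem applies to the carrying simplex of every totally competitive system ($\DD g\ll0$), and to that of every strongly competitive system satisfying the standing assumptions of \cite{M99}.

\begin{theorem}\label{thm:ode}
Let $\Sigma\subset C_+\setminus\{0\}$ be a compact, weakly unordered set that is invariant under \eqref{eq:ode} and satisfies \textup{(ii)}. Suppose that $\partial_jg_i<0$ on $\Sigma$ for all $i\ne j$, and that $\partial_ig_i<0$ for all $i$ at the equilibria in $\Sigma$. Then $\Sigma\cap(C_I)_{++}$ is a $C^1$ hypersurface in $(C_I)_{++}$ for every $I\ne\emptyset$.
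\end{theorem}

\begin{proof}
The hypotheses pass to faces, so it suffices to apply Lemma~\ref{lm:para} to $S=\log(\Sigma\cap C_{++})$. For $x^0\in\Sigma\cap C_{++}$ and $t\ge0$, let $x(t)=\Phi(-t;x^0)$ and $\xi(t)=\log x(t)$. Then $\dot\xi=-g(e^\xi)$, with variational equation
\begin{equation}\label{eq:var}
\dot z=W(t)z,\qquad W_{ij}(t)=-x_j(t)\,\partial_jg_i(x(t)).
\end{equation}
There are $a,b>0$ such that $W_{ij}\ge ax_j$ for $i\ne j$, and $|W_{ij}|\le bx_j$ for all $i,j$. Let $u$ solve \eqref{eq:var} with $u(0)=\ev$. As the off-diagonal entries of $W$ are nonnegative, $u(t)\gg0$. Put $\sigma=(x\cdot u)/\norm{u}_\infty$.

For any solution $z$ of \eqref{eq:var}, the ratios $q_i=z_i/u_i$ satisfy
\[
\dot q_i=\sum_{j\ne i}W_{ij}\frac{u_j}{u_i}(q_j-q_i).
\]
The functions $\alpha=\min_iq_i$ and $\beta=\max_iq_i$ are locally Lipschitz, and almost everywhere
\[
\dot\alpha\ge\frac{a}{\norm{u}_\infty}\sum_jx_ju_j(q_j-\alpha)\ge0,\qquad
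\dot\beta\le\frac{a}{\norm{u}_\infty}\sum_jx_ju_j(q_j-\beta)\le0 .
\]
So the ratios $q_i$ are bounded, and
\begin{equation}\label{eq:osc}
\frac{d}{dt}(\beta-\alpha)\le-a\sigma\,(\beta-\alpha).
\end{equation}

We claim that $\int_0^\infty\sigma\,dt=\infty$. Suppose not. Since $\norm{\dot u}_\infty\le b\sigma\norm{u}_\infty$, Gronwall's inequality shows that $u$ is bounded. So $x\cdot u$ is integrable. Now $\dot\xi$ solves \eqref{eq:var}, so $|\dot\xi_i|\le cu_i$ for some constant $c$. Therefore $\norm{\dot x}_1\le c\,(x\cdot u)$ is integrable, and $x(t)$ converges to an equilibrium $x^*\in\Sigma$. Choose $i$ with $x_i^*>0$. For large $t$ the whole $i$-th row of $W$ is nonnegative, so $u_i$ is nondecreasing. Then $x_iu_i$ is not integrable. This contradiction proves the claim.

Suppose finally that $v(0),w(0)\in\cP(\xi(0))$ and $v(0)-w(0)=\ev$, and continue them as solutions of \eqref{eq:var}. The flow maps are $C^1$ and preserve $S$, so $v(t),w(t)\in\cP(\xi(t))$. By \eqref{eq:signs}, \eqref{eq:osc} and the claim, $v_i/u_i\to0$ and $w_i/u_i\to0$. This is incompatible with $v-w=u$.
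\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} S. Baigent and J. Mierczy\'nski, \emph{Time-periodic carrying simplex for a competitive system of Carath\'eodory ODEs}, J. Dynam. Differential Equations (2026); arXiv:2605.01287.

\bibitem{Benaim} M. Bena\"{\i}m, \emph{On invariant hypersurfaces of strongly monotone maps}, J. Differential Equations 137 (1997), 302--319.

\bibitem{GN} D. Gale and H. Nikaid\^o, \emph{The Jacobian matrix and global univalence of mappings}, Math. Ann. 159 (1965), 81--93.

\bibitem{GJNY} M. Gyllenberg, J. Jiang, L. Niu and P. Yan, \emph{Permanence and universal classification of discrete-time competitive systems via the carrying simplex}, arXiv:1905.00385.

\bibitem{Hirsch88} M. W. Hirsch, \emph{Systems of differential equations which are competitive or cooperative. III. Competing species}, Nonlinearity 1 (1988), 51--71.

\bibitem{Hirsch08} M. W. Hirsch, \emph{On existence and uniqueness of the carrying simplex for competitive dynamical systems}, J. Biol. Dyn. 2 (2008), 169--179.

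\bibitem{Hou20} Z. Hou, \emph{On existence and uniqueness of a carrying simplex in Kolmogorov differential systems}, Nonlinearity 33 (2020), 7067--7087.

\bibitem{Hou21} Z. Hou, \emph{On existence and uniqueness of a modified carrying simplex for discrete Kolmogorov systems}, J. Difference Equ. Appl. 27 (2021), 284--315.

\bibitem{JMW} J. Jiang, J. Mierczy\'nski and Y. Wang, \emph{Smoothness of the carrying simplex for discrete-time competitive dynamical systems: a characterization of neat embedding}, J. Differential Equations 246 (2009), 1623--1672.

\bibitem{M94} J. Mierczy\'nski, \emph{The $C^1$ property of carrying simplices for a class of competitive systems of ODEs}, J. Differential Equations 111 (1994), 385--409.

\bibitem{M99} J. Mierczy\'nski, \emph{On smoothness of carrying simplices}, Proc. Amer. Math. Soc. 127 (1999), 543--551.

\bibitem{Mpeaks} J. Mierczy\'nski, \emph{On peaks in carrying simplices}, Colloq. Math. 81 (1999), 285--292.

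\bibitem{Mconvex} J. Mierczy\'nski, \emph{The $C^1$ property of convex carrying simplices for competitive maps}, arXiv:1801.01032.

\bibitem{MB} J. Mierczy\'nski and S. Baigent, \emph{Existence of the carrying simplex for a retrotone map}, J. Difference Equ. Appl., doi:10.1080/10236198.2023.2285394; arXiv:2110.12991.

\bibitem{MNR} J. Mierczy\'nski, L. Niu and A. Ruiz-Herrera, \emph{Linearization and invariant manifolds on the carrying simplex for competitive maps}, J. Differential Equations 267 (2019); arXiv:1902.08914.

\bibitem{RH} A. Ruiz-Herrera, \emph{Exclusion and dominance in discrete population models via the carrying simplex}, J. Difference Equ. Appl. 19 (2013), 96--113.

\bibitem{Seneta} E. Seneta, \emph{Non-negative Matrices and Markov Chains}, 2nd ed., Springer, 1981.

\bibitem{Smale} S. Smale, \emph{On the differential equations of species in competition}, J. Math. Biol. 3 (1976), 5--7.

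\bibitem{Smith86} H. L. Smith, \emph{Periodic competitive differential equations and the discrete dynamics of competitive maps}, J. Differential Equations 64 (1986), 165--194.

\bibitem{Smith98} H. L. Smith, \emph{Planar competitive and cooperative difference equations}, J. Difference Equ. Appl. 3 (1998), 335--357.

\bibitem{ST} H. L. Smith and H. R. Thieme, \emph{Dynamical Systems and Population Persistence}, Amer. Math. Soc., 2011.

\bibitem{Thieme} H. R. Thieme, \emph{Asymptotically autonomous differential equations in the plane}, Rocky Mountain J. Math. 24 (1994), 351--380.

\end{thebibliography}
\end{document}
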